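\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\dof}{\bf\boldmath}
\newcommand{\prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}

\title{Integrals, Partitions, and Long Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact identity whose limiting case is the integral $\pi^2/(3ab)$ of Holroyd, Liggett and Romik. It determines their probability of avoiding $k$ consecutive failures with an exponentially small relative error, uniformly in $k$. We deduce an asymptotic formula, uniform over all $k\geq2$, for the number $p_k(n)$ of partitions of $n$ without $k$ consecutive part sizes. We also obtain the limit law of the longest run of consecutive part sizes in a random partition and, for each fixed $k$, a Bessel series for $p_k(n)$ with exponentially small relative error.
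\end{abstract}

\section{Introduction}

Let $a>0$, $b=a+1$ and $s>0$, and put $q=e^{-s}$ and $\tau=abs$. Let $g$ be the bounded function on $(0,1]$ with $g(0+)=1$ that satisfies
\begin{equation}\label{defg}
g(qz)-g(z)=z^aq^{ab/2}(1-q^bz)\,g(q^bz).
\end{equation}
(Lemma \ref{gauss} shows that there is exactly one.) Writing $g(z)=f\,g(qz)$ and formally letting $s\to0$ turns (\ref{defg}) into $f^a-f^b=z^a-z^b$. Holroyd, Liggett and Romik \cite{hlr} proved that the decreasing solution $f:[0,1]\to[0,1]$ of this equation satisfies
\begin{equation}\label{hlrint}
\int_0^1\frac{-\log f(x)}x\,dx=\frac{\pi^2}{3ab}.
\end{equation}
(General $0<a<b$ reduces to $b=a+1$ by scaling.) For integer $a$ the number $g(1)$ is a probability, and they used (\ref{hlrint}) to show that $-s\log g(1)\to\pi^2/(3ab)$. We evaluate $g(1)$ itself.

Write $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$, and define
$$D(u)=\prod_{j\geq0}\frac{1-e^{a(u-(j+1/2)s)}}{1-e^{b(u-(j+1/2)s)}},\qquad
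\Theta(u)=\prod_{n\geq1}\prod_{\pm}\frac{1+e^{-4\pi^2n/(as)\pm2\pi iu/s}}{1+e^{-4\pi^2n/(bs)\pm2\pi iu/s}},$$
$$T_m=(-1)^mq^{bm(m-1)/2}\frac{(q^{a-bm};q^a)_\infty}{(q^b;q^b)_m\,(q^a;q^a)_\infty}.$$

\begin{thm}\label{main}
For all $a>0$ and $s>0$,
$$g(1)=\frac1a\sqrt{\frac{2\pi}s}\,\exp\Big(-\frac{\pi^2}{3abs}+\frac s{24}\Big)\,\Phi_a(s),
\quad\text{where}\quad
\Phi_a(s)=\frac a{2\pi}\int_{-\infty}^\infty\frac{\Theta(i\theta)}{D(i\theta)}\,d\theta.$$
If $a\geq2$ and $\tau\leq1/2$ then, with absolute implied constants,
\begin{align}
\Phi_a(s)&=\sum_{0\leq m\leq(\log2)/(bs)}T_m+O\big(e^{-\pi^2/(12\tau)}\big),\label{sharp}\\
\Phi_a(s)&=1+O\big(1/\log(1/\tau)\big).\label{rough}
\end{align}
\end{thm}

The proof rests on a reflection formula for $D$, whose limit as $s\to0$ is (\ref{hlrint}). In the applications below, $a=k\geq2$ is an integer, which may depend on $s$ or $n$.

\paragraph{Probabilistic application.}
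Under $\prob_s$, let $C_1,C_2,\ldots$ be independent events, with $C_n$ failing with probability $q^n$. Let $A_k$ be the event that no $k$ consecutive $C_n$ all fail. (This is the model of \cite{hlr}, whose parameter is our $1-q$.) For $t>0$ define
$$F(t)=\frac1{\sqrt{2\pi t}}\int_{-\infty}^\infty
\exp\Big(-\frac{\phi^2/2+\Li(e^{i\phi})+i\phi\log(1-e^{i\phi})}{t}\Big)\,d\phi,$$
where $\Li$ is the dilogarithm, and let $\Phi(t)=\sqrt{t/(2\pi)}\,e^{\pi^2/(3t)}F(t)$.

\begin{thm}\label{prob}
We have $\prob_s(A_k)=g(1)$. As $s\to0$, uniformly over all $k\geq2$,
$$\prob_s(A_k)\sim\sqrt{1+1/k}\;F\big(k(k+1)s\big).$$
The function $F$ is positive, continuous and non-decreasing, with $F(\infty)=1$ and $\Phi(0+)=1$.
\end{thm}

\paragraph{Number-theoretic applications.}
A {\dof run} of a partition is a set of consecutive integers that all occur as parts. Let $p_k(n)$ count the partitions of $n$ with no run of length $k$, and put
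$$\Lambda=\frac{\pi^2}6\Big(1-\frac2{k(k+1)}\Big).$$

\begin{thm}\label{part}
As $n\to\infty$, uniformly over all $k\geq2$,
$$p_k(n)\sim\frac{\Lambda^{1/4}\,e^{2\sqrt{\Lambda n}}}{2k\sqrt\pi\,n^{3/4}}\;\Phi\Big(k(k+1)\sqrt{\Lambda/n}\Big).$$
\end{thm}

\begin{thm}\label{run}
Let $L_n$ be the length of the longest run of a uniformly random partition of $n$. For every $x>0$,
$$\prob\big(L_n<xn^{1/4}\big)\to F\big(\pi x^2/\sqrt6\big)\qquad\text{as }n\to\infty.$$
\end{thm}

For fixed $k$, we shall see that $T_m$ has an asymptotic expansion in powers of $s^{1/k}$, with $T_m=O(s^{m/k})$. Adding these expansions gives a formal series $\sum_j\beta_js^{j/k}$, which begins with
$$\beta_0=1,\qquad\beta_1=\frac{k^{1/k}}{(k+1)\Gamma(1-1/k)}.$$
Let $I_\nu$ be the modified Bessel function.

\begin{thm}\label{bessel}
For each $k\geq2$ there are $\epsilon,c>0$ such that
$$p_k(n)=\frac{1+O(e^{-c\sqrt n})}k\sum_{0\leq j<\epsilon\sqrt n}\beta_j\Big(\frac\Lambda n\Big)^{\frac{j+k}{2k}}I_{-1-j/k}\big(2\sqrt{\Lambda n}\big).$$
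For any fixed $J\geq1$, the first $J$ terms give $p_k(n)$ with relative error $O(n^{-J/(2k)})$. In particular, $p_k(n)^2>p_k(n-1)p_k(n+1)$ for all large $n$.
\end{thm}

\paragraph{Partition identities.}
By a theorem of MacMahon, partitions with no $1$'s and no run of length $2$ are equinumerous with partitions into multiples of $2$ or $3$. It was conjectured in \cite{hlr} that similar identities hold for larger $k$, under unspecified mild conditions on the parts. The most direct version of this is false.

\begin{thm}\label{noprod}
Let $k\geq3$ and $\ell\geq0$ be integers. The generating function of the partitions with no run of length $k$ and all parts greater than $\ell$ is not of the form $\prod_{n\geq1}(1-q^n)^{d_n}$ with $(d_n)$ eventually periodic.
\end{thm}

\paragraph{Remarks.}
The following results are known for fixed $k$. The asymptotics of $\log\prob_s(A_k)$ and $\log p_k(n)$ are in \cite{hlr}. Andrews \cite{andrews} found a double series for $\prob_s(A_k)$ and conjectured the prefactor $s^{-1/2}$. Kane and Rhoades \cite{kr} proved his conjecture, and also the fixed-$k$ case of Theorem \ref{part}, in which the factor $\Phi$ tends to $1$. Bringmann, Parry and Rhoades \cite{bpr} proved that $\Phi_k(s)$ has an expansion to all orders in $s^{1/k}$, confirming computations of Zagier. The numbers $\beta_j$ are thus their coefficients, normalized differently. Their proof also inverts a theta function, and then uses Wright's generalized Bessel function.

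What is added here is the form of the exact identity, the uniformity in $k$, and the exponentially small errors. Theorem \ref{part} shows that the Kane--Rhoades formula persists for $k=o(n^{1/4})$, and gives the correction needed for all larger $k$. For $k\geq3$ we know of no earlier result giving even a second term for $p_k(n)$. For $k=2$ more is known, because a mock theta function is available: there is an asymptotic series with logarithmic error \cite{bm}, an exact formula \cite{bb}, and log-concavity for $n\geq482$ \cite{mauth}.

For integer $a$, (\ref{defg}) is a form of the two-term $q$-difference equation of Bringmann, Lovejoy and Mahlburg \cite{blm}. Expanding $D$ in Lemma \ref{gauss} by Euler's identities returns the double series of Andrews. Our use of independent multiplicities and a local limit theorem follows Fristedt \cite{fristedt} and B\'aez-Duarte \cite{baez}.

We do not obtain a convergent Rademacher-type series for $k\geq3$. Theorem \ref{noprod} does not exclude identities with other conditions on the parts. We do not improve the cellular automaton theorem of \cite{hlr}.

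\section{Integrals}

This section is devoted to Theorem \ref{main}. The functions $D$ and $1/D$ are holomorphic for $\re u<s/2$, are bounded for $\re u\leq0$, and tend to $1$ uniformly as $\re u\to-\infty$. Let $W$ be a centered normal variable of variance $s$.

\begin{lemma}\label{gauss}
The unique bounded solution of (\ref{defg}) with $g(0+)=1$ is
$$g(z)=\E\,D(\log z+iW).$$
\end{lemma}

\begin{pf}
Define $g$ by this formula. It is bounded, and $g(0+)=1$. For $\nu\geq0$, moving the line of integration gives
\begin{equation}\label{shift}
\E\big[e^{i\nu W}D(\log z+iW)\big]=q^{\nu^2/2}g(q^\nu z).
\end{equation}
From the product defining $D$,
$$D(u)-D(u-s)=q^{b/2}e^{bu}D(u)-q^{a/2}e^{au}D(u-s).$$
Put $u=\log z+iW$, take expectations, and use (\ref{shift}) to get
$$g(z)-g(qz)=\big(z^bq^{b(b+1)/2}-z^aq^{ab/2}\big)g(q^bz).$$
This is (\ref{defg}), since $b(b+1)/2=ab/2+b$.

If $\mu(z)$ is the supremum on $(0,z]$ of the absolute difference of two solutions, then (\ref{defg}) gives $\mu(z)\leq(1+z^a)\mu(qz)$. Iterating, and using $\mu(0+)=0$, we get $\mu=0$.
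\end{pf}

We use the classical transformation formulas for the eta and theta functions (see \cite{rad}). For $t>0$ and $Q=e^{-4\pi^2/t}$ they read
\begin{equation}\label{eta}
(e^{-t};e^{-t})_\infty=\sqrt{2\pi/t}\;e^{-\pi^2/(6t)+t/24}\,(Q;Q)_\infty,
\end{equation}
$$\prod_\pm(e^{-t/2\pm w};e^{-t})_\infty
=2\cos\frac{\pi w}t\,\exp\Big(\frac{w^2}{2t}-\frac{\pi^2}{3t}-\frac t{24}\Big)\prod_\pm(-Qe^{\pm2\pi iw/t};Q)_\infty.$$
Divide the second formula at $(t,w)=(as,au)$ by the same formula at $(bs,bu)$. The cosines cancel, leaving the {\dof reflection formula}
\begin{equation}\label{refl}
e^{u^2/(2s)}D(u)D(-u)=e^{-\pi^2/(3\tau)+s/24}\,\Theta(u).
\end{equation}
For real $\theta$ we have $D(-i\theta)=\overline{D(i\theta)}$. Also $0<\Theta(i\theta)\leq1$, as one sees factor by factor. Hence
\begin{equation}\label{modulus}
|D(i\theta)|=\Theta(i\theta)^{1/2}\exp\Big(\frac{\theta^2}{4s}-\frac{\pi^2}{6\tau}+\frac s{48}\Big).
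\end{equation}

Before continuing, we check that (\ref{refl}) contains (\ref{hlrint}); compare the short proof of (\ref{hlrint}) in \cite{aepr}. Let
$$\omega(v)=\frac{1-e^{av}}{1-e^{bv}},\qquad\Omega(u)=-\int_{-\infty}^u\log\omega(v)\,dv.$$
For real $u$, as $s\to0$, we have $-s\log D(u)\to\Omega(u)$ and $\Theta(u)\to1$. So (\ref{refl}) gives $\Omega(u)+\Omega(-u)-u^2/2=\pi^2/(3ab)$. The graph of $f$ is parametrized by $(x,f)=(e^v\omega(v),\omega(v))$ with $v\in\mathbb R$. The integral in (\ref{hlrint}) is therefore the limit of $\Omega(u)-\frac12\log^2\omega(u)$ as $u\to\infty$. Since $\log\omega(u)=-u+O(e^{-au})$, this limit is $\pi^2/(3ab)$.

For the estimates, put $\eta=e^{-\pi^2/(12\tau)}$. For real $x$ let
$$y_j=e^{x-(j+1/2)s},\qquad E_\nu(x)=\prod_{j\geq0}(1+y_j^\nu),\qquad R(x)=\frac{E_b(x)}{E_a(x)}.$$
By Euler's identity, $E_b(x)=\sum_{m\geq0}e_me^{bmx}$ with $e_m=q^{bm^2/2}/(q^b;q^b)_m$. Define
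$$\varphi_m(x)=e_me^{bmx}/E_a(x),\qquad\text{so that}\qquad\sum_{m\geq0}\varphi_m=R.$$

\begin{prop}\label{props}
Let $a\geq2$ and $\tau\leq1/2$, and put $M_0=\lfloor(\log2)/(bs)\rfloor$. The following hold, with absolute implied constants.
\begin{enumerate}
\item[(i)] $\displaystyle\Phi_a(s)=1+\frac a\pi\sum_{m\geq1}\sin\frac{\pi m}a\int_{-\infty}^0\varphi_m(x)\,dx+O(\eta)$.
\item[(ii)] $\displaystyle T_m=\frac a\pi\sin\frac{\pi m}a\int_{-\infty}^\infty\varphi_m(x)\,dx$ for $m\geq1$.
\item[(iii)] $\displaystyle a\sum_{m\leq M_0}\int_0^\infty\varphi_m(x)\,dx+a\sum_{m>M_0}\int_{-\infty}^0\varphi_m(x)\,dx=O(\eta)$.
\item[(iv)] For $x\leq0$ we have $R(x)\leq e^{-w(x)/(4\tau)}$, where $w(x)=be^{ax}-ae^{bx}\geq e^{ax}$.
\end{enumerate}
\end{prop}

\begin{pf}
By (\ref{modulus}), the range $|\theta|>\pi/a$ contributes to $\Phi_a(s)$ at most
$$\frac a\pi\,e^{\pi^2/(6\tau)}\int_{\pi/a}^\infty e^{-\theta^2/(4s)}\,d\theta
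\leq\frac{2a^2s}{\pi^2}\exp\Big(\frac{\pi^2}{6\tau}-\frac{\pi^2}{4a^2s}\Big)\leq\eta,$$
because $a^2s\leq\tau$. For $|\theta|\leq\pi/a$, each exponential in the $n$th factor of $\Theta(i\theta)$ is at most $e^{-\pi^2(4an-2b)/\tau}\leq e^{-2\pi^2n/\tau}$. In this range, therefore, $\Theta(i\theta)=1+O(e^{-2\pi^2/\tau})$, and $1/D(i\theta)=O(e^{\pi^2/(6\tau)})$ by (\ref{modulus}). Thus
\begin{equation}\label{segment}
\Phi_a(s)=\frac a{2\pi i}\int_{-i\pi/a}^{i\pi/a}\frac{du}{D(u)}+O(\eta).
\end{equation}
Replace the segment by the other three sides of a rectangle extending to the left, and let the left side recede to $-\infty$. That side contributes $1$ in the limit. On the horizontal sides, since $b=a+1$,
\begin{equation}\label{sides}
\frac1{D(x\pm i\pi/a)}=\prod_{j\geq0}\frac{1+e^{\pm i\pi/a}y_j^b}{1+y_j^a}=\sum_{m\geq0}e^{\pm i\pi m/a}\varphi_m(x).
\end{equation}
As $\sum_{m\geq1}\varphi_m\leq E_b-1$ is integrable on $(-\infty,0]$, we may integrate term by term. This gives (i).

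Ramanujan's integral \cite{ram} states that, for $0<Q<1$ and non-integer $\mu>0$,
$$\int_0^\infty\frac{v^{\mu-1}\,dv}{(-v;Q)_\infty}=\frac\pi{\sin\pi\mu}\,\frac{(Q^{1-\mu};Q)_\infty}{(Q;Q)_\infty}.$$
Take $Q=q^a$, $\mu=bm/a$ and $v=q^{a/2}e^{ax}$. Since $\sin\pi\mu=(-1)^m\sin(\pi m/a)$, we get (ii). If $\mu$ is an integer, both sides of (ii) vanish.

For (iii), observe that
$$(\log E_a)'(x)=\sum_{j\geq0}\frac a{1+e^{a((j+1/2)s-x)}}$$
is a Riemann sum for a positive decreasing function bounded by $a$. It therefore differs from $s^{-1}\log(1+e^{ax})$ by at most $a$. We have $1/s\geq6a$, and $|\log(1+e^{ax})-\log2|\geq1/4$ when $|x|\geq1/a$. Hence the quantity
$$\operatorname{sgn}(x)\big((\log E_a)'(x)-(\log2)/s\big)$$
is always at least $-a$, and is at least $a/2$ when $|x|\geq1/a$. Integrating,
$$\log E_a(x)\geq\log E_a(0)+\frac{x\log2}s+\frac{a|x|-3}2.$$
In each integral in (iii) we have $bmx\leq x(\log2)/s$, so $\varphi_m(x)\leq e^{(3-a|x|)/2}\varphi_m(0)$. The total is thus $O(R(0))$. A second comparison of a monotone sum with an integral gives $\log E_\nu(0)=\pi^2/(12\nu s)+O(1)$, whence $R(0)=O(\eta)$.

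For (iv), note that $(1+y^b)/(1+y^a)\leq e^{-(y^a-y^b)/2}$ for $0\leq y\leq1$. Moreover,
$$\sum_{j\geq0}(y_j^a-y_j^b)=\frac{e^{ax}}{2\sinh(as/2)}-\frac{e^{bx}}{2\sinh(bs/2)}
\geq\frac{e^{ax}-(a/b)e^{bx}}{2\sinh(as/2)}\geq\frac{w(x)}{2\tau},$$
since $\sinh(bs/2)\geq(b/a)\sinh(as/2)$ and $\sinh(as/2)\leq as$.
\end{pf}

\begin{pfof}{Theorem \ref{main}}
By Lemma \ref{gauss},
\begin{equation}\label{g1}
g(1)=\frac1{\sqrt{2\pi s}}\int_{-\infty}^\infty e^{-\theta^2/(2s)}D(i\theta)\,d\theta.
\end{equation}
Substituting (\ref{refl}) and replacing $\theta$ by $-\theta$ gives the exact formula. Parts (i)--(iii) of Proposition \ref{props} give (\ref{sharp}), as $T_0=1$.

For (\ref{rough}), we use $|\sin(\pi m/a)|\leq\pi m/a$ in part (i), together with
$$\sum_{m\geq1}m\varphi_m(x)=R(x)\sum_{j\geq0}\frac{y_j^b}{1+y_j^b}\leq\frac{e^{bx}}{bs}R(x).$$
By part (iv),
$$|\Phi_a(s)-1|\leq\int_{-\infty}^0\frac{e^{bx}}{bs}\,e^{-w(x)/(4\tau)}\,dx+O(\eta).$$
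Split the integral at $x_1=(\log\tau)/(2a)$. To the right of $x_1$ we have $w\geq\sqrt\tau$, so this part is at most $\tau^{-1}e^{-1/(4\sqrt\tau)}$. To the left,
$$\frac{e^{bx}}{bs}\,dx=\frac{dw}{\tau b(e^{|x|}-1)}\leq\frac{2\,dw}{\tau\log(1/\tau)},$$
so this part is at most $8/\log(1/\tau)$.
\end{pfof}

\section{Probability}

We now deduce Theorem \ref{prob}. From here on, $a=k$ and $b=k+1$.

\begin{lemma}\label{interp}
If $C_n$ fails with probability $zq^n$, independently for $n\geq1$, then $A_k$ has probability $g(z)$.
\end{lemma}

\begin{pf}
Call the probability $h(z)$. A union bound gives $h(0+)=1$. The difference $h(qz)-h(z)$ is the probability that $C_1,C_2,\ldots$ contains $k$ consecutive failures while $C_2,C_3,\ldots$ does not. This happens exactly when $C_1,\ldots,C_k$ fail, $C_{k+1}$ occurs, and $C_{k+2},C_{k+3},\ldots$ has no $k$ consecutive failures. So $h$ satisfies (\ref{defg}), and Lemma \ref{gauss} applies.
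\end{pf}

\begin{lemma}\label{limit}
If $k\to\infty$ and $\tau\to t\in(0,\infty)$, then $\prob_s(A_k)\to F(t)$. The function $F$ is continuous.
\end{lemma}

\begin{pf}
Put $\theta=\phi/k$ in (\ref{g1}), and note that $k^2s\to t$. By (\ref{modulus}), the integrand is at most $e^{s/48-\phi^2/(4k^2s)}$ in modulus. So it is enough to find the limit of $D(i\phi/k)$ for $\phi\notin2\pi\mathbb Z$.

Let $\psi(v)=ve^v/(1-e^v)$. Since $\partial_\nu\log(1-e^{\nu v})=-\psi(\nu v)/\nu$,
$$\log D(i\phi/k)=\int_k^{k+1}\frac1{\nu^2s}\cdot\nu s\sum_{j\geq0}\psi\Big(\frac{i\phi\nu}k-\big(j+\tfrac12\big)\nu s\Big)\,d\nu.$$
Uniformly in $\nu$, we have $\nu^2s\to t$, $\nu/k\to1$ and $\nu s\to0$. Both $\psi$ and $\psi'$ are $O(e^{\re v/2})$ when $\re v\leq0$ and $\im v$ is near $\phi$, so the Riemann sums converge uniformly. The derivative of $\Li(e^v)+v\log(1-e^v)$ is $-\psi(v)$. Hence
$$\log D(i\phi/k)\to\frac1t\int_0^\infty\psi(i\phi-x)\,dx=-\frac{\Li(e^{i\phi})+i\phi\log(1-e^{i\phi})}t,$$
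which proves the convergence. In the limit, the bound above shows that the integrand defining $F$ has modulus at most $e^{-\phi^2/(4t)}$. Continuity follows by dominated convergence.
\end{pf}

\begin{pfof}{Theorem \ref{prob}}
The identity $\prob_s(A_k)=g(1)$ is Lemma \ref{interp}. If $A_k$ fails, then there are $k$ consecutive failures, either at the start or immediately after some $C_j$ that occurs. Therefore
\begin{equation}\label{union}
1-\prob_s(A_k)\leq q^{k(k+1)/2}\Big(1+\sum_{j\geq1}js\,q^{kj}\Big)\leq e^{-\tau/2}(1+2/\tau).
\end{equation}
We pass to the limit using Lemma \ref{limit}. From (\ref{union}) we get $F(\infty)=1$. From (\ref{rough}) we get $\Phi(0+)=1$. From $A_k\subseteq A_{k+1}$ we see that $F$ is non-decreasing. Being positive near $0$, it is positive everywhere.

For uniformity, it suffices to consider sequences of pairs $(k,s)$ along which $s\to0$ and $\tau$ has a limit in $[0,\infty]$. If the limit is $0$, both sides of the claimed formula are asymptotic to $k^{-1}\sqrt{2\pi/s}\,e^{-\pi^2/(3\tau)}$. Otherwise $k\to\infty$. A finite limit is then covered by Lemma \ref{limit}, and an infinite one by (\ref{union}).
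\end{pfof}

Theorem \ref{prob} can be restated as
\begin{equation}\label{unif}
\Phi_k(s)\sim\Phi(\tau)\qquad\text{as $s\to0$, uniformly in }k\geq2.
\end{equation}

\section{Partitions}

It remains to prove Theorems \ref{part}--\ref{noprod}. Let $G_k(q)=\sum_np_k(n)q^n$. Take independent variables $m_1,m_2,\ldots$ with $\prob_s(m_j=l)=(1-q^j)q^{jl}$, and put $C_j=\{m_j=0\}$ and $X=\sum_jjm_j$. Regard $m_j$ as the multiplicity of the part $j$. Each partition of $n$ then has probability $q^n(q;q)_\infty$. Hence, as observed in \cite{hlr}, $\prob_s(A_k)=(q;q)_\infty G_k(q)$, and moreover
$$\prob_s(X=n\mid A_k)=p_k(n)q^n/G_k(q).$$
For $\re s>0$ define $H(s)=ke^{-\Lambda/s}G_k(e^{-s})$. By Theorem \ref{main} and (\ref{eta}), for small real $s$,
\begin{equation}\label{H}
H(s)=\Phi_k(s)\big(1+O(e^{-4\pi^2/s})\big).
\end{equation}

\begin{lemma}\label{minor}
There are absolute constants $c,s_*>0$ such that, for $k\geq2$, $0<s\leq s_*$ and $|\alpha|\leq\pi$,
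$$\frac{|G_k(qe^{i\alpha})|}{G_k(q)}=\big|\E_s[e^{i\alpha X}\mid A_k]\big|\leq\exp\big(-c\min\{\alpha^2s^{-3},s^{-1}\}\big).$$
\end{lemma}

\begin{pf}
Let $\mathcal J$ consist of the integers in $[1/s,2/s]$ lying in one residue class modulo $3$. Let $U$ be the set of $j\in\mathcal J$ with $m_{j-1}=m_{j+1}=0$. Given $U$ and $(m_j)_{j\notin U}$, the event $A_k$ is determined, because $k\geq2$. The variables $(m_j)_{j\in U}$ remain independent, with their original laws. So, with $\chi_j=|\E_se^{i\alpha jm_j}|$,
$$\big|\E_s[e^{i\alpha X}\mid A_k]\big|\leq\E_s\Big[\prod_{j\in U}\chi_j\Bigm|A_k\Big]\leq\E_s\prod_{j\in U}\chi_j.$$
The last step is Harris's inequality \cite{harris}: an increasing and a decreasing function of independent variables are negatively correlated. Here the product is increasing in the multiplicities and $A_k$ is decreasing.

The events $\{j\in U\}$, for $j\in\mathcal J$, are independent, and their probabilities are bounded below. Also
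$$\chi_j^{-2}=1+\frac{4q^j\sin^2(j\alpha/2)}{(1-q^j)^2}\geq1+4e^{-2}\sin^2(j\alpha/2).$$
Choosing the best residue class, we obtain the bound $e^{-c\Sigma}$, where
$$\Sigma=\sum_{1/s\leq j\leq2/s}\sin^2(j\alpha/2).$$
If $|\alpha|\leq3s$, then $|j\alpha/2|\leq3<\pi$, so $\Sigma\geq c\alpha^2s^{-3}$. Otherwise $|\sum_j\cos j\alpha|\leq1/\sin(3s/2)\leq3/(4s)$, so $\Sigma\geq c/s$.
\end{pf}

\begin{pfof}{Theorem \ref{part}}
Let $k=k(n)\geq2$ be arbitrary. Put $s=\sqrt{\Lambda/n}$ and $\sigma^2=2\Lambda/s^3$, and note that $\pi^2/9\leq\Lambda<\pi^2/6$. Fix a real $\xi$ and let $s'=s-\xi/\sigma$. Then
$$\E_s\big[e^{\xi(X-n)/\sigma}\mid A_k\big]=\exp\Big(\frac\Lambda{s'}-\frac\Lambda s-\frac{n\xi}\sigma\Big)\frac{H(s')}{H(s)}.$$
The exponent is $\xi^2/2+O(\sqrt s)$. The function $y\mapsto\log\Phi(e^y)$ is uniformly continuous, because it is continuous, tends to $0$ at $-\infty$, and differs from a linear function by $o(1)$ at $+\infty$. Since $s'/s\to1$, (\ref{unif}) and (\ref{H}) give $H(s')/H(s)\to1$.

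Thus the conditional moment generating function of $(X-n)/\sigma$ converges to that of a standard normal variable, and so does its characteristic function. By Lemma \ref{minor}, the latter is at most $e^{-c\xi^2}+e^{-c/s}$ in modulus for $|\xi|\leq\pi\sigma$. Fourier inversion and dominated convergence now give
$$\prob_s(X=n\mid A_k)\sim\frac1{\sqrt{2\pi}\,\sigma}.$$
Hence $p_k(n)\sim e^{ns+\Lambda/s}\,\Phi(\tau)/(k\sqrt{2\pi}\,\sigma)$, which is the stated formula.
\end{pfof}

\begin{pfof}{Theorem \ref{run}}
Take $k=\lceil xn^{1/4}\rceil$. The probability in question is $p_k(n)/p(n)$, where $p(n)$ is the number of all partitions of $n$. With $t=\pi x^2/\sqrt6$, we have $k(k+1)\sqrt{\Lambda/n}\to t$ and
$$2\sqrt{\Lambda n}=\pi\sqrt{2n/3}-\pi^2/(3t)+o(1).$$
Divide the formula of Theorem \ref{part} by the Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$. The limit is $\sqrt{2\pi/t}\,e^{-\pi^2/(3t)}\Phi(t)=F(t)$.
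\end{pfof}

\paragraph{Fixed $k$.}
From now on constants may depend on $k$. We need the following standard expansion, with an explicit remainder. For fixed $x\in(0,1]$, and all $N\geq1$ and $0<t\leq1$,
\begin{multline}\label{mellin}
\log(e^{-xt};e^{-t})_\infty=-\frac{\pi^2}{6t}+\Big(\frac12-x\Big)\log t+\log\frac{\sqrt{2\pi}}{\Gamma(x)}\\
-\sum_{j=1}^N\frac{B_jB_{j+1}(x)}{j\,(j+1)!}\,t^j+O\big((CNt)^N\big).
\end{multline}
Here $B_j$ and $B_j(x)$ are the Bernoulli numbers and polynomials, and the coefficient of $t^j$ is at most $(Cj)^j$ in modulus.

To check the remainder, write the left side as
$$-\frac1{2\pi i}\int_{\re v=2}\Gamma(v)\zeta(v+1)\zeta(v,x)t^{-v}\,dv$$
and move the line to $\re v=-N-1/2$. The residues give the displayed terms. On the new line, the functional equations give
$$|\zeta(v+1)\zeta(v,x)|\leq C|\Gamma(-v)\Gamma(1-v)|e^{\pi|\im v|}.$$
Since $|\Gamma(v)\Gamma(1-v)|=\pi/\cosh(\pi\im v)$ there, the integrand is at most
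$$C|\Gamma(-v)|t^N\leq\frac{C\,\Gamma(N+5/2)\,t^N}{1+(\im v)^2}.$$

\begin{lemma}\label{gevrey}
There are $K,\epsilon_0>0$ such that $|\beta_j|\leq(Kj)^{j/k}$ for $j\geq1$, and
$$\Big|\Phi_k(s)-\sum_{j<M}\beta_js^{j/k}\Big|\leq(KMs)^{M/k}$$
for all integers $M\geq1$ and all $s>0$ with $Ms\leq\epsilon_0$.
\end{lemma}

\begin{pf}
The $e_m$ are the elementary symmetric functions of the positive numbers $q^{b(j+1/2)}$. So $e_{M+m}\leq e_Me_m$ and $e_M\leq(bs)^{-M}/M!$. By Proposition \ref{props}(iv) and Stirling's formula,
$$\sum_{m\geq M}\int_{-\infty}^0\varphi_m\leq e_M\int_{-\infty}^0e^{bMx}R(x)\,dx
\leq\frac{\Gamma(bM/k)\,(4\tau)^{bM/k}}{k\,(bs)^M\,M!}\leq(CMs)^{M/k}.$$
Also $(CMs)^{M/k}\geq e^{-1/(eCks)}\geq\eta$ if $C$ is large. Parts (i)--(iii) of the proposition therefore give, for small $Ms$,
\begin{equation}\label{trunc}
\Big|\Phi_k(s)-\sum_{m<M}T_m\Big|\leq(CMs)^{M/k}.
\end{equation}

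If $m$ is a positive multiple of $k$, then $T_m=0$. Otherwise write $bm=kd+r$ with $0<r<k$, so that $d=m+\lfloor m/k\rfloor$ and $m\equiv r\pmod k$. Then
$$T_m=\frac{(q^{k-r};q^k)_\infty}{(q^k;q^k)_\infty}\,U_m(s),\qquad
U_m(s)=(-1)^mq^{bm(m-1)/2}\frac{\prod_{j=0}^{d-1}(1-q^{-r-kj})}{(q^b;q^b)_m}.$$
For complex $|v|\leq1$ we have $|v|/4\leq|1-e^v|\leq2|v|$. So for $m<M$, the function $U_m$ is holomorphic in the disc $|s|\leq1/(bM)$, where
$$|U_m(s)|\leq e^{m/2}2^d4^m\frac{m^m}{m!}(bm|s|)^{d-m}\leq C^m.$$
In particular, $U_m$ vanishes at $0$ to order $\lfloor m/k\rfloor$. By (\ref{mellin}) with $N=M$,
$$\frac{(q^{k-r};q^k)_\infty}{(q^k;q^k)_\infty}=\frac{(ks)^{r/k}}{\Gamma(1-r/k)}\exp\big(P_r(s)+O((CMs)^M)\big).$$
Here $P_r$ is a polynomial with $P_r(0)=0$, and $|P_r(s)|\leq1$ for complex $|s|\leq\epsilon_1/M$, where $\epsilon_1<1/b$ is a small constant. This also justifies the definition of the $\beta_j$.

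Now consider
$$\Psi(z)=1+\sum_{m<M,\ k\nmid m}\frac{k^{r/k}z^r}{\Gamma(1-r/k)}\,e^{P_r(z^k)}\,U_m(z^k).$$
This function is holomorphic and bounded by $C^M$ for $|z|\leq(\epsilon_1/M)^{1/k}$. Its $m$th term is $O(z^m)$, and its Taylor coefficients of order $j<M$ are the $\beta_j$. By (\ref{trunc}), $|\Phi_k(s)-\Psi(s^{1/k})|\leq(CMs)^{M/k}$ for small $Ms$. Cauchy's estimates for $\Psi$ now give the remainder bound and, on taking $M=j+1$, the bound on $\beta_j$.
\end{pf}

\begin{pfof}{Theorem \ref{bessel}}
Put $s_0=\sqrt{\Lambda/n}$, $M=\lceil\epsilon\sqrt n\rceil$ and $S(s)=\sum_{j<M}\beta_js^{j/k}$. Choose $\epsilon$ so that, for large $n$,
$$Ms_0\leq\min\{1/(4K),\ \epsilon_0/2,\ \Lambda/2\}.$$
By Lemma \ref{gevrey} and (\ref{H}), we have $|S(s)|\leq C$ for $|s|\leq2s_0$, and $|H-S|\leq Ce^{-c_1\sqrt n}$ on the real interval $[s_0/2,2s_0]$, for some $c_1>0$.

We first extend this estimate off the real axis. Let $0<\delta\leq1/4$. The coefficients of $G_k$ are non-negative, so in the disc $|s-s_0|\leq2\delta s_0$,
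$$|H(s)|\leq H(\re s)\exp\Big(\frac\Lambda{\re s}-\re\frac\Lambda s\Big)\leq Ce^{C\delta^2\sqrt n},$$
with $C$ independent of $\delta$. Let $\gamma$ be the segment from $s_0-i\delta s_0$ to $s_0+i\delta s_0$. In the upper and lower half-discs, the real diameter has harmonic measure at least $1/3$ as seen from any point of $\gamma$. As $\log|H-S|$ is subharmonic,
$$|H-S|\leq C\exp\big((C\delta^2-c_1/3)\sqrt n\big)\qquad\text{on }\gamma.$$
Fix $\delta$ so small that the exponent is negative.

Call a quantity {\dof negligible} if it is $O(e^{(2\sqrt\Lambda-c)\sqrt n})$ for some $c>0$. In Cauchy's formula
$$p_k(n)=\frac1{2\pi i}\int_{s_0-i\pi}^{s_0+i\pi}e^{ns}G_k(e^{-s})\,ds,$$
the part outside $\gamma$ is negligible by Lemma \ref{minor}. On $\gamma$ we have $|e^{ns+\Lambda/s}|\leq e^{2\sqrt{\Lambda n}}$. So, up to a negligible error,
\begin{equation}\label{major}
p_k(n)=\frac1{2\pi ik}\int_\gamma e^{ns+\Lambda/s}S(s)\,ds.
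\end{equation}

Extend $\gamma$ to a Hankel contour $\mathcal H$ by following the circle $|s|=s_0\sqrt{1+\delta^2}$ from each endpoint to the negative axis, and then that axis to $-\infty$. On the arcs, $\re(ns+\Lambda/s)$ is largest at the endpoints of $\gamma$, where it equals $\sqrt{\Lambda n}\,(2-\delta^2/(1+\delta^2))$. On the negative axis, $|S(s)|\leq C(|s|/s_0)^M\leq Ce^{n|s|/2}$. The added parts are therefore negligible. Schl\"afli's integral
$$\frac1{2\pi i}\int_{\mathcal H}e^{ns+\Lambda/s}s^\nu\,ds=(\Lambda/n)^{(\nu+1)/2}I_{-1-\nu}\big(2\sqrt{\Lambda n}\big)$$
now gives the first assertion, since a negligible quantity is $O(e^{-c\sqrt n}p_k(n))$ by Theorem \ref{part}.

For fixed $J$, the terms of $S$ with $j\geq J$ total $O(s_0^{J/k})$ on $\gamma$. Also
$$\int_\gamma|e^{ns+\Lambda/s}|\,|ds|=O\big(s_0^{3/2}e^{2\sqrt{\Lambda n}}\big)=O(p_k(n)).$$
Dropping these terms from (\ref{major}) and arguing as before gives the second assertion. Finally, take $J=4k$ and expand the Bessel functions at infinity. For suitable constants $\lambda_j$,
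$$\log p_k(n)=2\sqrt{\Lambda n}-\tfrac34\log n+\sum_{0\leq j<4k}\lambda_jn^{-j/(2k)}+O(n^{-2}).$$
The second difference is $-\frac12\sqrt\Lambda\,n^{-3/2}+O(n^{-2})$, which is eventually negative.
\end{pfof}

\begin{pfof}{Theorem \ref{noprod}}
By (\ref{mellin}), any product of the stated kind has the form
\begin{equation}\label{form}
Cs^\mu e^{\lambda/s}\big(1+O(s)\big)\qquad\text{as }s\to0.
\end{equation}
By Lemma \ref{interp}, the generating function in question is $g(q^\ell)/(q^{\ell+1};q)_\infty$. So it suffices to show that $g(q^\ell)$ does not have the form (\ref{form}).

By (\ref{shift}), $g(q^\ell)=q^{-\ell^2/2}\E[e^{i\ell W}D(iW)]$. The factor $e^{i\ell W}$ has modulus one, so the argument leading to (\ref{segment}) applies unchanged. It shows that $g(q^\ell)$ is a function of the form (\ref{form}) multiplied by $V+O(\eta)$, where
$$V=\frac k{2\pi i}\int_{-i\pi/k}^{i\pi/k}\frac{e^{-\ell u}\,du}{D(u)}=\frac{(ks)^{-\ell/k}}{2\pi i}\int\frac{v^{-1-\ell/k}\,dv}{D(u)},\qquad e^{ku}=ksv.$$
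Deform the $v$-contour so that it runs from $-1/(ks)$ to $-1$ below the negative axis, around the unit circle, and back above the axis. On the straight parts, (\ref{sides}) and Proposition \ref{props}(iv) give $|1/D|\leq e^{-|v|/(4b)}$. So the range $|v|>\log^2s$ contributes less than any power of $s$.

On the rest of the contour, with $\kappa=k^{b/k}/b$,
$$-\log D(u)=\sum_{j\geq1}\frac1j\Big(\frac{e^{kju}}{2\sinh(kjs/2)}-\frac{e^{bju}}{2\sinh(bjs/2)}\Big)
=v-\kappa s^{1/k}v^{b/k}+O(s|v|^2).$$
Exponentiate, and use $k\geq3$ and Hankel's integral for $1/\Gamma$, to obtain
$$(ks)^{\ell/k}V=\frac1{\Gamma(1+\ell/k)}-\frac{\kappa s^{1/k}}{\Gamma((\ell-1)/k)}
+\frac{\kappa^2s^{2/k}}{2\,\Gamma((\ell-2)/k-1)}+O(s^{3/k}).$$
The first term is non-zero. The second is non-zero unless $\ell=1$, and in that case the third is non-zero. Since $2/k<1$, this is incompatible with (\ref{form}).
\end{pfof}

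\end{document}
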